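\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\ev}{\mathbf{e}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\fl}{\operatorname{fl}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\spr}[2]{\langle #1 , #2 \rangle}
\newcommand{\floor}[1]{\lfloor#1 \rfloor}
\newcommand{\ceil}[1]{\lceil#1 \rceil}
\newcommand{\eps}{\varepsilon}
\newcommand{\sig}{\sigma}
\newcommand{\lam}{\lambda}

\numberwithin{equation}{section}

\begin{document}

\title[Relative Oscillation Theory without Sign or Decay Conditions]{Relative Oscillation Theory for Dirac Operators without Sign or Decay Conditions}
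\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We compare the eigenvalues of two one-dimensional Dirac operators in a common essential spectral gap using the Wronskian of their Weyl solutions. The counting formula of Stadler and Teschl requires a perturbation which has a fixed sign and vanishes at singular endpoints. We show that for a general pair this formula can be off by one, but not by more, and we give a modified formula which is exact, needs no condition on the perturbation at limit point endpoints, and extends to the edge of the gap. We also determine how large the perturbation may be in the original formula. Let $\delta_0$, $\delta_1$ be the distances from the spectral parameter to the two essential spectra. Below the bound $(\delta_0^2+\delta_1^2)^{1/2}$ the weighted number of zeros of the Wronskian exists and computes the spectral flow. Below $\delta_0+\delta_1$ it computes the spectral flow whenever it exists. Both bounds are optimal.
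\end{abstract}

\maketitle

\section{Introduction}

On an interval $I=(a,b)$, $-\infty\le a<b\le\infty$, consider two Dirac expressions
\begin{equation}
\tau_j = J\frac{d}{dx}+\phi_j(x),\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad j=0,1,
\end{equation}
whose potentials are real symmetric $2\times2$ matrices with entries in $L^1_{loc}(I)$, and put $\Delta\phi=\phi_1-\phi_0$. Let $H_j$ be a self-adjoint realization of $\tau_j$ in $L^2(I,\C^2)$ with separated boundary conditions, and let $P_\Omega(H_j)$ be its spectral projections. We write $\spr{\cdot}{\cdot}$ and $|\cdot|$ for the scalar product and the vector or operator norm in $\C^2$, and $\sig_1$, $\sig_3$ for the real Pauli matrices. Background material can be found in \cite{wdl}.

A real function $u$ without zeros can be written as $u=|u|\,\ev(\theta_u)$, where $\ev(\theta)=(\sin\theta,\cos\theta)$ and the Pr\"ufer angle $\theta_u$ is continuous. The Wronskian of two such functions is
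\begin{equation}
W(u,v)=u_1v_2-u_2v_1=|u|\,|v|\sin(\theta_u-\theta_v).
\end{equation}
For real $\lam\notin\sig_{ess}(H_j)$ let $u_{j,-}(\lam)$ and $u_{j,+}(\lam)$ be the real Weyl solutions of $\tau_ju=\lam u$, that is, the solutions which lie in the domain of $H_j$ near $a$ and near $b$, respectively. Call their Pr\"ufer angles $\theta_{j,\pm}(\lam,x)$. The zeros of $W(u_{0,+}(\lam),u_{1,-}(\lam))$ are the points where
\begin{equation}
\psi(\lam,x)=\theta_{1,-}(\lam,x)-\theta_{0,+}(\lam,x)
\end{equation}
is a multiple of $\pi$, and their weighted number in $(c,d)$ is
\begin{equation}
\#_{(c,d)}(\lam)=\ceil{\psi(\lam,d)/\pi}-\floor{\psi(\lam,c)/\pi}-1 .
\end{equation}
Let $\underline{\#}(\lam)$ and $\overline{\#}(\lam)$ be the lower and upper limits as $c\downarrow a$, $d\uparrow b$. If they are equal and finite, we say that $\#(\lam)$ exists. In the notation of \cite[Thm.~3.3]{st} this number is $\#(u_{0,+}(\lam),u_{1,-}(\lam))$. The other choice, $\#(u_{0,-}(\lam),u_{1,+}(\lam))$, is reduced to it by reflecting $I$.

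The main theorem of Stadler and Teschl \cite[Thm.~1.1]{st} states that
\begin{equation}\label{eq:st}
\dim\Ran P_{[\lam_0,\lam_1)}(H_1)-\dim\Ran P_{(\lam_0,\lam_1]}(H_0)=\#(\lam_1)-\#(\lam_0)
\end{equation}
if $[\lam_0,\lam_1]\cap\sig_{ess}(H_0)=\emptyset$, the boundary conditions agree, and at every singular endpoint one has both $\Delta\phi\le0$ and $\Delta\phi\to0$. Our purpose is to find out what is true without the last two assumptions. We keep only the agreement of the boundary conditions, in the following form.

\begin{hypothesis}\label{hyp}
Each endpoint $\omega\in\{a,b\}$ is of one of two types.
\begin{itemize}
\item Limit point: both $\tau_0$ and $\tau_1$ are limit point at $\omega$.
\item Limit circle: $\tau_0$ is limit circle at $\omega$, and $\spr{u}{\Delta\phi\,v}$ is integrable near $\omega$ for all solutions $u,v$ of $\tau_0u=0$. Moreover, $H_0$ and $H_1$ have the same boundary condition $\lim_{x\to\omega}W(u_\omega,f)(x)=0$, where $u_\omega\ne0$ is a real solution of $\tau_0u=0$.
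\end{itemize}
\end{hypothesis}

This will be assumed throughout. An infinite endpoint is always limit point, so \emph{for $I=\R$ the hypothesis is void}. The integrability condition is automatic at a regular endpoint, and at a limit circle endpoint near which $\Delta\phi$ is bounded.

We also allow $\lam_0$ or $\lam_1$ to be an edge of the essential spectrum. If $P_{(\lam_0,\lam_1)}(H_j)$ has finite rank, the angles $\theta_{j,\pm}(\lam,x)$ have limits as $\lam$ tends to $\lam_k$ from inside the interval, and these limits define $u_{j,\pm}(\lam_k)$ (see Section~\ref{sec:gap}). We call $\lam_k$ \emph{resonant} for $H_j$ if $u_{j,-}(\lam_k)$ and $u_{j,+}(\lam_k)$ are linearly dependent. Outside the essential spectrum this just means that $\lam_k$ is an eigenvalue.

Our first result uses the same data as \eqref{eq:st}. The difference is that at a limit point endpoint the two angles are subtracted before they are rounded.

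\begin{theorem}\label{thm:exact}
Let $\lam_0<\lam_1$. For $j=0,1$ suppose that $N_j=\dim\Ran P_{(\lam_0,\lam_1)}(H_j)$ is finite, that neither $\lam_0$ nor $\lam_1$ is resonant for $H_j$, and that at most one of them belongs to $\sig_{ess}(H_j)$. Put
\[
\nu(\omega)=\begin{cases}
\displaystyle\liminf_{x\to\omega}\Big\lfloor\frac{\psi(\lam_1,x)-\psi(\lam_0,x)}{\pi}\Big\rfloor, & \omega \text{ limit point},\\[3mm]
\displaystyle\lim_{x\to\omega}\Big(\Big\lfloor\frac{\psi(\lam_1,x)}{\pi}\Big\rfloor-\Big\lfloor\frac{\psi(\lam_0,x)}{\pi}\Big\rfloor\Big), & \omega \text{ limit circle}.
\end{cases}
\]
Then $\nu(a)$ and $\nu(b)$ exist and are finite, and
\begin{equation}\label{eq:exact}
N_1-N_0=\nu(b)-\nu(a).
\end{equation}
\end{theorem}

A complete gap is covered by splitting it at an interior point.

\begin{corollary}\label{cor:one}
If, in addition, $\#(\lam_0)$ and $\#(\lam_1)$ exist, then
\[
\#(\lam_1)-\#(\lam_0)=N_1-N_0+\iota_b-\iota_a,\qquad \iota_a,\iota_b\in\{0,1\},
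\]
where $\iota_\omega=0$ if $\omega$ is limit circle.
\end{corollary}

Both statements will be proved in Section~\ref{sec:int}.

Next we ask when \eqref{eq:st} holds as it stands. Call a real symmetric matrix function $K\in L^1_{loc}(I)$ \emph{negligible} at $\omega$ if
\begin{itemize}
\item[(a)] multiplication by $K$ is relatively compact with respect to $H_0$, or
\item[(b)] $\omega$ is infinite, and as $x\to\omega$ the integral $\int_x^{x+1}|\phi_0|$ stays bounded while $\int_x^{x+1}|K|\to0$.
\end{itemize}
For real $\lam\notin\sig_{ess}(H_0)\cup\sig_{ess}(H_1)$ put $\delta_j(\lam)=\operatorname{dist}(\lam,\sig_{ess}(H_j))\in(0,\infty]$. For such $\lam$ we consider the conditions
\begin{align}
\inf_{K \text{ negligible}}\ \limsup_{x\to\omega}|\Delta\phi(x)-K(x)| &< \sqrt{\delta_0(\lam)^2+\delta_1(\lam)^2}, \label{eq:P}\\
\limsup_{x\to\omega}|\Delta\phi(x)| &< \delta_0(\lam)+\delta_1(\lam), \label{eq:S}
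\end{align}
where null sets are disregarded. Saying that one of them holds at $\lam$ will mean that $\lam$ is in neither essential spectrum and that the inequality holds at every limit point endpoint $\omega$.

Let $H_t$, $0\le t\le1$, be associated with $\tau_0+t\Delta\phi$ and the common boundary conditions. Under either condition we will see that the spectrum of $H_t$ near $\lam$ is discrete and moves continuously with $t$. Let $\fl(\lam)$ be the net number of eigenvalues which pass $\lam$ from right to left as $t$ goes from $0$ to $1$. This is the negative of the spectral flow of $H_t-\lam$ (cf.\ \cite{ph}). It replaces the difference of the numbers of eigenvalues below $\lam$, which are infinite for Dirac operators.

\begin{theorem}\label{thm:P}
\begin{enumerate}
\item If \eqref{eq:P} holds at $\lam\in\rho(H_0)\cap\rho(H_1)$, then $\#(\lam)$ exists and equals $\fl(\lam)$.
\item Let \eqref{eq:P} hold at every $\lam\in[\lam_0,\lam_1]$. Then \eqref{eq:st} is true if $\lam_0,\lam_1\in\rho(H_0)\cap\rho(H_1)$. If $\Delta\phi\le0$ near $a$ and $b$, it is also true when $\lam_0$ or $\lam_1$ is an eigenvalue.
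\end{enumerate}
\end{theorem}

At a regular endpoint the sign condition in (ii) is unnecessary if $\psi$ is evaluated at the endpoint itself. Thus (ii) contains the formula of \cite{st}, and it shows that the sign of $\Delta\phi$ only serves to decide how eigenvalues at $\lam_0$ and $\lam_1$ are counted. The proof is at the end of Section~\ref{sec:int}.

For larger perturbations $\#(\lam)$ need not exist, but up to a second threshold it cannot take a wrong value.

\begin{theorem}\label{thm:S}
If \eqref{eq:S} holds at $\lam\in\rho(H_0)\cap\rho(H_1)$, then
\[
\underline{\#}(\lam)\le\fl(\lam)\le\overline{\#}(\lam).
\]
If \eqref{eq:S} holds on $[\lam_0,\lam_1]$ and $\lam_0,\lam_1\in\rho(H_0)\cap\rho(H_1)$, then \eqref{eq:st} is true whenever its right-hand side exists.
\end{theorem}

This will be shown in Section~\ref{sec:sign}. Finally, the examples of Section~\ref{sec:ex} show that the error in Corollary~\ref{cor:one} does occur, and that neither bound can be increased for any ratio of $\delta_0$ to $\delta_1$.

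\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item For all $m_0,m_1>0$ there are operators on $(0,\infty)$ with $\delta_j(0)=m_j$ and $|\Delta\phi|\equiv m_0+m_1$ such that, for all sufficiently small $\lam_0<0<\lam_1$, the left-hand side of \eqref{eq:st} is $0$ and the right-hand side is $1$.
\item For all $r_0,r_1>0$ and $M>\sqrt{r_0^2+r_1^2}$ there are periodic operators on $\R$ with $[-r_j,r_j]\subset\rho(H_j)$ and $|\Delta\phi|\le M$ for which $\#(0)$ does not exist.
\item The lower limit in Theorem~\ref{thm:exact} need not be a limit, and \eqref{eq:exact} can fail if both $\lam_0$ and $\lam_1$ belong to $\sig_{ess}(H_0)$.
\end{enumerate}
\end{theorem}

Let us place these results in context. For a single operator, counting eigenvalues in a gap by a lower limit goes back to Hartman \cite{ha}, and Weidmann \cite{wd1} extended this approach to Dirac systems. Counting by zeros of Wronskians is due to Gesztesy, Simon, and Teschl \cite{gst}, with the Dirac case in \cite{te} and Hamiltonian systems in \cite{gz}, \cite{hs}. The theory for two operators, including the use of the interpolating family $H_t$, was created by Kr\"uger and Teschl \cite{kt}, \cite{kt2} for Sturm--Liouville operators and carried over to Dirac operators in \cite{st}. Jacobi operators are treated by Ammann \cite{am}. The more recent paper \cite{bstt} admits different weights, but concerns finiteness rather than exact counting.

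For singular Dirac operators, the closest results we know which need no sign condition are in \cite{st}. One is an estimate with error two for general pairs \cite[Lem.~2.9]{st}. The other identifies $\#(\lam)$ with Krein's spectral shift function \cite[Thm.~1.4]{st}. It requires $|\Delta\phi|^{1/2}(H_0-z)^{-1}$ to be Hilbert--Schmidt, which for the free operator means that $\Delta\phi$ is integrable.

Several ideas used below are borrowed. Patching two solutions at a zero of their Wronskian comes from \cite{gst}. In our setting it produces an eigenfunction of the operator with potential $\phi_1$ to the left and $\phi_0$ to the right of that zero. Such interface states are well known (see \cite{fe} for a recent account), and the one behind Theorem~\ref{thm:sharp}~(i) is that of Jackiw and Rebbi \cite{jr}. The homotopy in Lemma~\ref{lem:endP} is of the kind used to compare spectral flow and Maslov index \cite{rs}. Lemma~\ref{lem:picone} is a pointwise form of the Darboux factorization for Dirac operators \cite{nps}.

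\section{Pr\"ufer angles in an essential spectral gap}\label{sec:gap}

We start with a single expression $\tau=J\frac{d}{dx}+\phi$ and a realization $H$. Solutions are real and nontrivial. For real, locally absolutely continuous $f,g$ we have
\begin{equation}\label{eq:lag}
W(f,g)'=\spr{\tau f}{g}-\spr{f}{\tau g}.
\end{equation}
If $\tau f=\lam f$ and $\tau g=\mu g$, then
\begin{align}
\theta_f'&=\lam-\spr{\ev(\theta_f)}{\phi\,\ev(\theta_f)},\label{eq:pruefer}\\
(\log|W(f,g)|)'&=(\lam-\mu)\cot(\theta_f-\theta_g)\quad\text{where } W(f,g)\neq0.\label{eq:cot}
\end{align}
The following facts are standard (see \cite{wdl}, \cite{te}).
\begin{itemize}
\item[(A)] If $\tau_0f=\lam f$, $\tau_1g=\mu g$, and $\lam-\phi_0\le\mu-\phi_1$, then the floor and the ceiling of $(\theta_g-\theta_f)/\pi$ are nondecreasing in $x$. If $\phi_0=\phi_1$ and $\lam<\mu$, then $\theta_g-\theta_f$ strictly exceeds a multiple of $\pi$ after reaching it.
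\item[(B)] On an open interval free of essential spectrum, $\theta_\pm(\lam,x)$ can be chosen jointly continuous. Then $\theta_-$ is strictly increasing and $\theta_+$ strictly decreasing in $\lam$.
\item[(C)] If $\tau$ is limit point at $b$, the functions vanishing near $b$ are dense, in the graph norm, in the maximal domain of $\tau$ on $(c,b)$.
\end{itemize}
Put $D=\theta_--\theta_+$. The floor and the ceiling of $D(\lam,x)/\pi$ do not depend on $x$, so we suppress $x$. The eigenvalues are simple and are the points where $D\in\pi\Z$. Hence, for $[\lam,\mu]$ in a gap,
\begin{equation}\label{eq:count}
\begin{split}
\dim\Ran P_{[\lam,\mu)}(H)&=\ceil{D(\mu)/\pi}-\ceil{D(\lam)/\pi},\\
\dim\Ran P_{(\lam,\mu]}(H)&=\floor{D(\mu)/\pi}-\floor{D(\lam)/\pi}.
\end{split}
\end{equation}
If $N=\dim\Ran P_{(\lam_0,\lam_1)}(H)$ is finite, then $D(\cdot,x)$ is bounded on $(\lam_0,\lam_1)$. By (B) so are $\theta_\pm(\cdot,x)$. They therefore extend continuously to $[\lam_0,\lam_1]$, and the limits solve \eqref{eq:pruefer}. If neither end is resonant, then
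\begin{equation}\label{eq:N}
N=\floor{D(\lam_1)/\pi}-\floor{D(\lam_0)/\pi}.
\end{equation}

The reflection $f(x)\mapsto\sig_3f(-x)$, $\phi(x)\mapsto\sig_3\phi(-x)\sig_3$ is a unitary equivalence which replaces $\theta_\pm(\lam,x)$ by $-\theta_\mp(\lam,-x)$. If we also interchange the two operators, $\psi(\lam,x)$ becomes $\psi(\lam,-x)$. In this way each statement about $b$ has a counterpart at $a$, with the indices $0$ and $1$ interchanged.

Our basic tool is an identity of Picone type.

\begin{lemma}\label{lem:picone}
Let $\lam_0<\lam_1$ and $\tau y_k=\lam_ky_k$, $k=0,1$. On an interval where $w=W(y_0,y_1)\ne0$ put
\[
Q(f)=\frac{W(f,y_0)\,W(f,y_1)}{w}.
\]
Then every real, locally absolutely continuous $f$ satisfies
\begin{equation}\label{eq:pic1}
(\lam_1-\lam_0)\,Q(f)'\ge-\spr{(\tau-\lam_0)f}{(\tau-\lam_1)f}.
\end{equation}
Write $f=p+q$ with $p=W(f,y_1)y_0/w$ and $q=-W(f,y_0)y_1/w$. If $\tau f=\lam f$, then
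\begin{equation}\label{eq:pic2}
Q(f)'=(\lam-\lam_0)|p|^2+(\lam_1-\lam)|q|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta=\lam_1-\lam_0$ and $g_k=(\tau-\lam_k)f$. By \eqref{eq:lag}, $W(f,y_k)'=\spr{g_k}{y_k}$ and $w'=-\eta\spr{y_0}{y_1}$. Thus
\[
Q(f)'=\spr{g_0}{p}-\spr{g_1}{q}-\eta\spr{p}{q},
\]
which gives \eqref{eq:pic2}. With $h=g_0-\eta q=g_1+\eta p$, the same formula reads $\eta\,Q(f)'=|h|^2-\spr{g_0}{g_1}$.
\end{proof}

If $0<\theta_{y_0}-\theta_{y_1}<\pi$, then $Q(\ev(\theta))\le0$ precisely for $\theta\in[\theta_{y_1},\theta_{y_0}]+\pi\Z$. In the next two lemmas $\tau$ is limit point at $b$ and $P_{(\lam_0,\lam_1)}(H)$ has finite rank.

\begin{lemma}\label{lem:cone}
Let $\tau y_k=\lam_ky_k$ and $0<\theta_{y_0}-\theta_{y_1}<\pi$ on $[c,b)$. Then there is $n\in\Z$ such that $\theta_{y_1}\le\theta_+(\lam)+n\pi\le\theta_{y_0}$ on $[c,b)$ for all $\lam\in[\lam_0,\lam_1]$.
\end{lemma}

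\begin{proof}
Let $\lam_0<\lam<\lam_1$. Choose $d_i\uparrow b$ and solutions of $\tau f_i=\lam f_i$ with $|f_i(c)|=1$ and $Q(f_i)(d_i)=0$. By \eqref{eq:pic2}, $Q(f_i)\le0$ on $[c,d_i]$. A subsequence converges to a solution $f$ with $Q(f)\le0$ on $[c,b)$. Since \eqref{eq:pic2} bounds $Q(f)'$ from below by a positive multiple of $|f|^2$, this solution is square integrable near $b$. Hence it is a multiple of $u_+(\lam)$. By continuity the resulting integer $n$ is independent of $x$ and $\lam$, and the inequalities extend to $\lam_0$ and $\lam_1$.
\end{proof}

\begin{lemma}\label{lem:order}
Let $u_k=u_+(\lam_k)$, with angles $\theta_+(\lam_k)$, and let $v_k$ be solutions of $\tau v=\lam_kv$ with $0<\theta_{v_k}-\theta_{u_k}<\pi$. Then near $b$
\begin{equation}\label{eq:order}
\theta_{u_1}<\theta_{u_0}<\theta_{v_0}<\theta_{v_1}<\theta_{u_1}+\pi .
\end{equation}
Moreover, $W(v_1,v_0)\to\infty$ as $x\to b$. If $u_0$ or $u_1$ is square integrable near $b$, then $\liminf_{x\to b}W(u_0,u_1)=0$.
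\end{lemma}

\begin{proof}
In \eqref{eq:order} only $\theta_{v_0}<\theta_{v_1}$ needs proof. If it fails, (A) gives an integer $m\ge0$ with $m\pi<\theta_{v_0}-\theta_{v_1}<(m+1)\pi$ near $b$. Lemma~\ref{lem:cone} then yields $n$ with
\[
\theta_{v_1}+m\pi\le\theta_{u_1}+n\pi,\qquad \theta_{u_0}+n\pi\le\theta_{v_0}.
\]
The first inequality forces $n\ge1$ and the second $n\le0$, a contradiction.

Put $w=W(u_0,u_1)$ and $\tilde w=W(v_1,v_0)$; both are positive near $b$. For every $t\in\R$ the solution $v_k+tu_k$ satisfies the same assumption as $v_k$. Hence, near $b$,
\begin{equation}\label{eq:four}
\begin{aligned}
W(v_1+tu_1,v_0)&>0, & W(v_1,v_0+tu_0)&>0,\\
W(v_0+tu_0,u_1)&>0, & W(v_1+tu_1,u_0)&>0 .
\end{aligned}
\end{equation}
As $t$ is arbitrary, the first line shows that $W(v_0,u_1)$ and $W(v_1,u_0)$ are $o(\tilde w)$. On the other hand, by the Pl\"ucker identity,
\[
W(v_0,u_1)W(v_1,u_0)=w\tilde w+W(v_0,u_0)W(v_1,u_1),
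\]
and the last term is a positive constant. Thus $\tilde w\to\infty$.

The second line of \eqref{eq:four} shows that $W(v_0,u_1)/w$ and $W(v_1,u_0)/w$ tend to $+\infty$. If $Q$ is formed with $y_k=u_k$, this says $Q(v_k)\to\infty$. By \eqref{eq:pic2}, $Q(v_k)'$ is a constant multiple of $|u_{1-k}|^2/w^2$. So neither $|u_0|^2/w^2$ nor $|u_1|^2/w^2$ is integrable near $b$, and the last claim follows.
\end{proof}

We return to two operators and write $D_j=\theta_{j,-}-\theta_{j,+}$.

\begin{lemma}\label{lem:lp}
In the situation of Theorem~\ref{thm:exact}, choose $\psi$ continuous on $[\lam_0,\lam_1]\times I$. If $b$ is limit point, then $\nu(b)=N_1$.
\end{lemma}

\begin{proof}
Normalize $\theta_{1,+}$ so that $0<D_1(\lam_0)<\pi$. By \eqref{eq:N}, Lemma~\ref{lem:order} applies to $H_1$ and the solutions $v_0$, $v_1$ with angles $\theta_{1,-}(\lam_0)$ and $\theta_{1,-}(\lam_1)-N_1\pi$. We have
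\[
\psi(\lam_1)-\psi(\lam_0)=N_1\pi+A_-+A_+,
\]
where $A_-=\theta_{v_1}-\theta_{v_0}$ and $A_+=\theta_{0,+}(\lam_0)-\theta_{0,+}(\lam_1)$. By \eqref{eq:order} for $H_1$ and for $H_0$, both $A_-$ and $A_+$ lie in $(0,\pi)$ near $b$. Hence $\nu(b)\ge N_1$.

If $\nu(b)>N_1$, then $\pi\le A_-+A_+<2\pi$ near $b$. Let $\tilde w=W(v_1,v_0)$ and $w=W(u_{0,+}(\lam_0),u_{0,+}(\lam_1))$. By \eqref{eq:cot},
\[
\Big(\log\frac{\tilde w}{w}\Big)'=(\lam_1-\lam_0)(\cot A_-+\cot A_+)=(\lam_1-\lam_0)\frac{\sin(A_-+A_+)}{\sin A_-\sin A_+}\le0 .
\]
So $\tilde w/w$ is bounded near $b$. But Lemma~\ref{lem:order} gives $\tilde w\to\infty$, and also $\liminf w=0$, because one of $\lam_0$, $\lam_1$ lies outside $\sig_{ess}(H_0)$.
\end{proof}

\section{Interpolation and the spectral flow}\label{sec:int}

For measurable $s:I\to[0,1]$ let $\tau_s=\tau_0+s\Delta\phi$, with the common boundary condition at limit circle endpoints. Let $u_{s,+}$ denote its Weyl solution at $b$.

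\begin{lemma}\label{lem:cont}
Fix $\lam\in\R$. If $b$ is limit circle or \eqref{eq:P} holds at $b$, let $\mathcal S$ be the set of all measurable $s:I\to[0,1]$. If only \eqref{eq:S} holds at $b$, let $\mathcal S$ consist of the constant ones. Then there is $\gamma>0$ such that, for $s\in\mathcal S$, the realizations of $\tau_s$ on $(c,b)$, $c\in I$, have no essential spectrum in $(\lam-\gamma,\lam+\gamma)$. For $\mu$ in this interval, the line spanned by $u_{s,+}(\mu,x)$ depends continuously on $(s,\mu)$, with respect to a.e.\ convergence of $s$.
\end{lemma}

\begin{proof}
Let $b$ be limit circle, and let $T$ be a real fundamental matrix of $\tau_0u=0$ with $\det T=1$. The substitution $u=Ty$ turns $\tau_su=\mu u$ into
\[
Jy'=T^\top(\mu-s\Delta\phi)T\,y .
\]
By Hypothesis~\ref{hyp} the coefficient has an integrable majorant near $b$, uniformly in $s$ and locally uniformly in $\mu$. Hence $y(b)$ exists, $\tau_s$ is limit circle, and the Weyl solution is the one for which $y(b)$ is the constant vector $T^{-1}u_b$. The claim follows from continuous dependence on the coefficients.

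Now let $b$ be limit point. Write $\Delta\phi=V+K$ with $K$ negligible and $|V|\le M$ near $b$, and choose $0<r_j<\delta_j(\lam)$. We can arrange $M^2<r_0^2+r_1^2$ under \eqref{eq:P}, and $K=0$, $M<r_0+r_1$ under \eqref{eq:S}. Every $\tau_s$ is limit point at $b$: either $b$ is infinite, or $s\Delta\phi$ has relative bound zero near $b$ and does not change the deficiency indices. We claim that there are $c\in I$ and $\gamma>0$ such that
\begin{equation}\label{eq:apriori}
\|(\tau_s-\lam)f\|\ge\gamma\|f\|
\end{equation}
for all $s\in\mathcal S$ and all absolutely continuous $f$ with compact support in $(c,b)$.

Otherwise there are $c_n\uparrow b$, $s_n\in\mathcal S$, and $f_n$ compactly supported in $(c_n,b)$, with $\|f_n\|=1$ and $(\tau_{s_n}-\lam)f_n\to0$. Fix $j\in\{0,1\}$. The projection $P=P_{(\lam-r_j,\lam+r_j)}(H_j)$ has finite rank, so $Pf_n\to0$. Choose $h_n$ with $(H_j-\lam)h_n=(1-P)f_n$ and $\|h_n\|\le1/r_j$. Integration by parts gives
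\begin{equation}\label{eq:test}
1+o(1)=\int\spr{h_n}{(\tau_j-\lam)f_n}=\int(j-s_n)\spr{h_n}{(V+K)f_n}+o(1).
\end{equation}
We check that the contribution of $K$ tends to zero. In case (a) we have $K\in L^2_{loc}$, so $f_n$ is in the domain of $H_0$, and $\eps_n=\|\chi_{(c_n,b)}K(H_0-\I)^{-1}\|\to0$. Thus $\|Kf_n\|\le\eps_n(C+\|Kf_n\|)$ and $Kf_n\to0$. In case (b), Gronwall's inequality gives
\[
\sup_{[x,x+1]}|f|^2\le C\int_x^{x+1}\big(|f|^2+|\tau_sf|^2\big)
\]
for large $x$, with $C$ independent of $x$ and $s$. Applying this to $f_n$ and $h_n$ and summing over unit intervals, we get $\int|\spr{h_n}{Kf_n}|\le C'\sup_{x\ge c_n}\int_x^{x+1}|K|\to0$. Consequently \eqref{eq:test} implies
\[
r_0\le M\|s_nf_n\|+o(1),\qquad r_1\le M\|(1-s_n)f_n\|+o(1).
\]
Since $s_n^2+(1-s_n)^2\le1$, we obtain $r_0^2+r_1^2\le M^2$. If the $s_n$ are constant, we even obtain $r_0+r_1\le M$. This contradiction proves \eqref{eq:apriori}.

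By \eqref{eq:apriori}, every $\mu$ with $|\mu-\lam|<\gamma$ is a point of regular type for the minimal operator of $\tau_s$ on $(c,b)$. This proves the claim about the essential spectrum. Let $\chi$ be smooth, zero on a neighborhood of $(a,c]$, and one near $b$. By (C), \eqref{eq:apriori} extends to $\chi u$ with $u=u_{s,+}(\mu)$, and therefore
\[
(\gamma-|\mu-\lam|)\,\|\chi u\|\le\|\chi'u\|.
\]
Let $(s_n,\mu_n)\to(s,\mu)$ and normalize the corresponding Weyl solutions at $c$. Every subsequence has a further subsequence converging locally uniformly to a solution of $\tau_su=\mu u$. By the last estimate and Fatou's lemma the limit is square integrable near $b$, so it is a multiple of $u_{s,+}(\mu)$.
\end{proof}

The same lemma holds at $a$. Its conclusion is unchanged if the two operators are interchanged, since this replaces $s$ by $1-s$.

\begin{lemma}\label{lem:endP}
Suppose $b$ is limit circle or \eqref{eq:P} holds at $b$. Choose the angles $\theta_{t,+}(\lam,x)$ continuous in $(t,x)\in[0,1]\times I$. If $\tau_1v=\lam v$ and $0<\theta_v-\theta_{1,+}(\lam)<\pi$, then $0<\theta_v-\theta_{0,+}(\lam)<\pi$ near $b$.
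\end{lemma}

\begin{proof}
Fix $c\in I$. For $(t,d)\in[0,1]\times[c,b]$ let $\vartheta(t,d)$ be the Pr\"ufer angle at $c$ of $u_{s,+}(\lam)$, where $s=t\chi_{(a,d)}$. By Lemma~\ref{lem:cont} it can be chosen continuous on this rectangle, with $\vartheta(0,c)=\theta_{0,+}(\lam,c)$. It is constant on the sides $t=0$ and $d=c$. In particular, $\vartheta(t,b)=\theta_{t,+}(\lam,c)$.

For $d<b$, consider the solution of the Pr\"ufer equation of $\tau_1-\lam$ which equals $\theta_{0,+}(\lam,d)$ at $d$. Its value at $c$ is $\vartheta(1,d)$. Indeed, the two numbers are congruent modulo $\pi$, continuous in $d$, and equal for $d=c$. As $\vartheta(1,d)\to\theta_{1,+}(\lam,c)$, we have $0<\theta_v(c)-\vartheta(1,d)<\pi$ for $d$ near $b$. The Pr\"ufer flow of $\tau_1-\lam$ carries this inequality from $c$ to $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Adding a multiple of $\pi$ to $\psi(\lam_k,\cdot)$ changes $\nu(a)$ and $\nu(b)$ by the same amount. So we may take $\psi$ continuous on $[\lam_0,\lam_1]\times I$, and by symmetry it suffices to show $\nu(b)=N_1$. If $b$ is limit point, this is Lemma~\ref{lem:lp}. If $b$ is limit circle, extend $\theta_{0,+}$ to a family $\theta_{t,+}(\lam,x)$ which is continuous in all variables. By Lemma~\ref{lem:endP}, for $x$ near $b$ the number $\psi(\lam_k,x)$ lies in the same component of $\R\setminus\pi\Z$ as $D_1(\lam_k)$. Now use \eqref{eq:N}.
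\end{proof}

\begin{remark}
At $b$, the restriction to one gap edge was used only to ensure that $w$ in Lemma~\ref{lem:lp} does not tend to infinity. For periodic $\phi_0$ the solutions $u_{0,+}(\lam_k)$ are bounded near $\infty$ also at band edges. Hence on a half-line with a regular endpoint and periodic $\phi_0$ the restriction can be dropped, and \eqref{eq:exact} counts a complete gap at once.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:one}]
By assumption $\ceil{\psi(\lam_k,x)/\pi}$ is constant near $b$ and $\floor{\psi(\lam_k,x)/\pi}$ is constant near $a$. For real $y,z$, both $\ceil{y}-\ceil{z}$ and $\floor{y}-\floor{z}$ exceed $\floor{y-z}$ by $0$ or $1$. This handles limit point endpoints. Near a limit circle endpoint we have just seen that $\psi(\lam_k,x)\notin\pi\Z$, so no error occurs there.
\end{proof}

Now let $\Lambda$ be an open interval on which \eqref{eq:P} or \eqref{eq:S} holds; note that both are open conditions in $\lam$. By Lemma~\ref{lem:cont}, no $H_t$ has essential spectrum in $\Lambda$, and we can choose $\theta_{t,\pm}(\mu,x)$ continuous on $[0,1]\times\Lambda\times I$. The function $D_t=\theta_{t,-}-\theta_{t,+}$ is strictly increasing in $\mu$, so the eigenvalues of $H_t$ in $\Lambda$ move continuously. Given $\lam\in\Lambda$, choose $0=t_0<\dots<t_n=1$ and $\lam<\mu_i\in\Lambda$ with $\mu_i\in\rho(H_t)$ for $t_{i-1}\le t\le t_i$. By definition,
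\[
\fl(\lam)=\sum_{i=1}^n\Big(\dim\Ran P_{[\lam,\mu_i)}(H_{t_{i-1}})-\dim\Ran P_{[\lam,\mu_i)}(H_{t_i})\Big).
\]
Since $\ceil{D_t(\mu_i)/\pi}$ is constant on $[t_{i-1},t_i]$, \eqref{eq:count} gives
\begin{equation}\label{eq:fl}
\fl(\lam)=\ceil{D_1(\lam)/\pi}-\ceil{D_0(\lam)/\pi}.
\end{equation}
Consequently, for $\lam_0<\lam_1$ in $\Lambda\cap\rho(H_0)\cap\rho(H_1)$,
\begin{equation}\label{eq:fldiff}
\fl(\lam_1)-\fl(\lam_0)=\dim\Ran P_{(\lam_0,\lam_1)}(H_1)-\dim\Ran P_{(\lam_0,\lam_1)}(H_0).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:P}]
Let $\lam\in\Lambda\cap\rho(H_0)\cap\rho(H_1)$. Lemma~\ref{lem:endP} and its counterpart at $a$ show that
\begin{equation}\label{eq:ends}
\ceil{\psi(\lam,d)/\pi}=\ceil{D_1(\lam)/\pi},\qquad \floor{\psi(\lam,c)/\pi}=\floor{D_0(\lam)/\pi}
\end{equation}
for $d$ near $b$ and $c$ near $a$. Since $D_0(\lam)\notin\pi\Z$, \eqref{eq:fl} gives (i). The first part of (ii) then follows from \eqref{eq:fldiff}.

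Suppose $\Delta\phi\le0$ near $b$, and let $\lam\in\Lambda$ be arbitrary. By (A), $\ceil{\psi(\mu,d)/\pi}$ is nondecreasing in $d$ near $b$. By (B) it is nondecreasing and left continuous in $\mu$. Let $\mu$ range over the points of $\Lambda\cap\rho(H_0)\cap\rho(H_1)$ below $\lam$. Interchanging two suprema, we find
\[
\lim_{d\uparrow b}\ceil{\psi(\lam,d)/\pi}=\sup_{\mu}\,\lim_{d\uparrow b}\ceil{\psi(\mu,d)/\pi}=\sup_{\mu}\ceil{D_1(\mu)/\pi}=\ceil{D_1(\lam)/\pi}.
\]
If $\Delta\phi\le0$ near $a$, the same argument with infima over $c$ and $\mu>\lam$ gives the second equation in \eqref{eq:ends}. At a regular endpoint $\theta_{t,\pm}$ is fixed by the boundary condition, so there \eqref{eq:ends} holds with $d=b$ or $c=a$ regardless of the sign of $\Delta\phi$. Now \eqref{eq:st} follows from \eqref{eq:ends} and \eqref{eq:count}.
\end{proof}

\section{Wronskians of constant sign}\label{sec:sign}

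Under \eqref{eq:S} the Wronskian may keep changing its sign. We have to show that it cannot settle on the wrong one. This will be done with a Lyapunov function depending on six Pr\"ufer angles, and we first isolate the inequality behind it. Let
\begin{equation}\label{eq:six}
\beta_1<\alpha_1<\theta_v\le\theta_u<\beta_2<\alpha_2,\qquad \alpha_2-\alpha_1<\pi,\quad\beta_2-\beta_1<\pi,
\end{equation}
and define for $\alpha_1<\theta<\beta_2$
\begin{equation}\label{eq:L}
L(\theta)=\log\left(\frac{\sin(\theta-\alpha_1)\sin(\alpha_2-\theta)}{\sin(\alpha_2-\alpha_1)}\cdot\frac{\sin(\beta_2-\beta_1)}{\sin(\theta-\beta_1)\sin(\beta_2-\theta)}\right).
\end{equation}
We write $\ell=\partial L/\partial\theta$. The other partial derivatives have fixed signs:
\begin{equation}\label{eq:signs}
\begin{aligned}
L_{\alpha_1}&=\cot(\alpha_2-\alpha_1)-\cot(\theta-\alpha_1)<0,\\
L_{\alpha_2}&=\cot(\alpha_2-\theta)-\cot(\alpha_2-\alpha_1)>0,\\
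L_{\beta_1}&=\cot(\theta-\beta_1)-\cot(\beta_2-\beta_1)>0,\\
L_{\beta_2}&=\cot(\beta_2-\beta_1)-\cot(\beta_2-\theta)<0 .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:six}
Assume \eqref{eq:six} and let $g(\theta)=\spr{\ev(\theta)}{G\,\ev(\theta)}$ with a real matrix $G\ge0$. Then
\[
-2|L_{\alpha_1}(\theta_v)|\,g(\alpha_1)\le(\ell g)(\theta_u)-(\ell g)(\theta_v)\le2|L_{\beta_2}(\theta_u)|\,g(\beta_2).
\]
\end{lemma}

\begin{proof}
By linearity we may assume that $G$ has rank one. The variable $y=\cot(\beta_2-\theta)$ is increasing on $(\beta_2-\pi,\beta_2)$. Let $y_1,y_2,y_3,y_v,y_u$ be its values at $\alpha_1,\alpha_2-\pi,\beta_1,\theta_v,\theta_u$. Then $y_2,y_3<y_1<y_v\le y_u$ and
\[
L=\log\frac{(y-y_1)(y-y_2)}{y-y_3}+\text{const}.
\]
With $X_i=1/(y-y_i)$ we have $m:=dL/dy=X_1+X_2-X_3$ and $0<X_3<X_1$ for $y>y_1$. Hence
\[
-\frac{dm}{dy}=X_1^2+X_2^2-X_3^2\ge(X_1-X_3)^2+X_2^2\ge\frac{m^2}{2}.
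\]
Furthermore, $g(\theta)=z^2\sin^2(\beta_2-\theta)$, where $z=k_0+k_1y$ with real constants and $k_1^2=g(\beta_2)$. Thus $\ell g=mz^2$ and
\[
\frac{d}{dy}(mz^2)\le-\frac{(mz)^2}{2}+2k_1mz\le2k_1^2 .
\]
Integrating from $y_v$ to $y_u$ gives the upper bound, since $y_u-y_v\le y_u-y_3=|L_{\beta_2}(\theta_u)|$. For the lower bound, apply the upper one to the angles $-\alpha_2<-\beta_2<-\theta_u\le-\theta_v<-\alpha_1<-\beta_1$ and to $g(-\theta)$. This replaces $L(\theta)$ by $-L(-\theta)$.
\end{proof}

\begin{lemma}\label{lem:endS}
Suppose $b$ is limit point and \eqref{eq:S} holds at $b$. Choose $\vartheta_t(x)=\theta_{t,+}(\lam,x)$ continuous in $(t,x)$. If $\tau_1v=\lam v$ and $0<\theta_v-\vartheta_1<\pi$, then $0<\theta_v-\vartheta_0<\pi$ at points arbitrarily close to $b$.
\end{lemma}

\begin{proof}
We may take $\lam=0$. Write $u_t=u_{t,+}(0)$ and $\theta_u=\vartheta_0$. If the claim fails, then either $\theta_v\le\theta_u$ near $b$ or $\theta_v\ge\theta_u+\pi$ near $b$. The substitution $f\mapsto\sig_3f$, $\phi_j\mapsto-\sig_3\phi_j\sig_3$ takes $H_j$ to $-H_j$. It replaces $\vartheta_t$ by $-\vartheta_t$ and $\theta_v$ by $\pi-\theta_v$, and so reduces the second case to the first. Assume therefore that $\theta_v\le\theta_u$ near $b$. All statements below refer to $x$ near $b$.

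\emph{Step 1: the position of the angles.} Choose $0<r_j<\delta_j(0)$ and $M<r_0+r_1$ with $|\Delta\phi|\le M$. Put
\[
\kappa=\frac{M}{r_0+r_1}<1,\qquad t_*=\frac{r_0}{r_0+r_1},\qquad I_0=[0,t_*],\qquad I_1=[t_*,1].
\]
Continue $\theta_{j,+}(0)=\vartheta_j$ in the spectral parameter, and set
\[
\beta_1=\theta_{0,+}(r_0),\quad\beta_2=\theta_{0,+}(-r_0),\quad\alpha_1=\theta_{1,+}(-r_1),\quad\alpha_2=\theta_{1,+}(r_1)+\pi .
\]
By Lemma~\ref{lem:order}, $\beta_2-\beta_1$ and $\alpha_2-\alpha_1$ lie in $(0,\pi)$. Let $Q_j$ be the form of Lemma~\ref{lem:picone} built from $y_0=u_{j,+}(-r_j)$ and $y_1=u_{j,+}(r_j)$. Modulo $\pi$, the set where $Q_0(\ev(\theta))<0$ is $(\beta_1,\beta_2)$, and the set where $Q_1(\ev(\theta))>0$ is $(\alpha_1,\alpha_2)$. By \eqref{eq:pic1},
\begin{equation}\label{eq:Qj}
2r_jQ_j(f)'\ge r_j^2|f|^2-|\tau_jf|^2 .
\end{equation}
Integration yields
\begin{equation}\label{eq:Qint}
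2r_jQ_j(f)(x)\le\int_x^b\big(|\tau_jf|^2-r_j^2|f|^2\big),
\end{equation}
first for $f$ vanishing near $b$, and then by (C) whenever $f$ and $\tau_jf$ are square integrable near $b$.

If $t\in I_j$ and $\tau_tf=0$, then $|\tau_jf|\le\kappa r_j|f|$. Hence \eqref{eq:Qint} gives $Q_j(u_t)<0$, while \eqref{eq:Qj} gives $Q_j(f)\to\infty$ if $f$ is not a multiple of $u_t$. By continuity in $t$,
\[
\vartheta_t\in(\beta_1,\beta_2)\ \text{ for } t\in I_0,\qquad\vartheta_t\in(\alpha_2-\pi,\alpha_1)\ \text{ for } t\in I_1 .
\]
Since $Q_1(v)\to\infty$, we have $\theta_v\in(\alpha_1,\alpha_2)$. A solution of $\tau_{t_*}f=0$ with angle in $(\vartheta_{t_*},\vartheta_{t_*}+\pi)$ eventually makes both $Q_0$ and $Q_1$ positive. Its angle then lies in $(\beta_2,\beta_1+\pi)\cap(\alpha_1,\alpha_2)$, so $\beta_2<\alpha_2$. Altogether,
\[
\beta_1<\vartheta_{t_*}<\alpha_1<\theta_v\le\theta_u<\beta_2<\alpha_2 .
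\]
Thus \eqref{eq:six} holds, and $L(\theta)=\log\big({-Q_1(\ev(\theta))}/{Q_0(\ev(\theta))}\big)$.

\emph{Step 2: an upper bound.} At a given point $x$, every $\theta\in[\theta_v,\theta_u]$ equals $\vartheta_t(x)$ for some $t\in I_0$. For this $t$, \eqref{eq:Qint} gives
\[
2r_1Q_1(u_t)(x)\le M^2\int_x^b|u_t|^2,\qquad -2Q_0(u_t)(x)\ge r_0(1-\kappa^2)\int_x^b|u_t|^2 .
\]
So $\exp L(\theta)\le M^2/(r_0r_1(1-\kappa^2))$, and the function
\[
\Phi(x)=r_1L(\theta_u)+r_0L(\theta_v)
\]
is bounded from above.

\emph{Step 3: growth.} Let $\phi_*=\phi_0+t_*\Delta\phi$ and $B=\Delta\phi/(r_0+r_1)$, so that $\phi_0=\phi_*-r_0B$ and $\phi_1=\phi_*+r_1B$. The argument of the logarithm in \eqref{eq:L} is a quotient of Wronskians which is homogeneous of degree zero in each of the five vectors involved. It is therefore invariant under the action of $SL(2,\R)$ on directions. Consequently the term $-\spr{\ev}{\phi_*\ev}$, which is common to all six Pr\"ufer equations, does not contribute to $\Phi'$. Put $\eps=1-\kappa$ and $g_\pm(\theta)=\frac12\spr{\ev(\theta)}{(\kappa\pm B)\ev(\theta)}$, and note that $\kappa\pm B\ge0$. With the common term removed, the velocities \eqref{eq:pruefer} are
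\begin{align*}
\theta_u&:\ r_0(g_+-g_-), & \beta_1&:\ r_0(\eps+2g_+), & \beta_2&:\ -r_0(\eps+2g_-),\\
\theta_v&:\ -r_1(g_+-g_-), & \alpha_1&:\ -r_1(\eps+2g_+), & \alpha_2&:\ r_1(\eps+2g_-),
\end{align*}
each evaluated at its own angle. By \eqref{eq:signs}, all terms in $\Phi'$ which come from the motion of $\alpha_1,\alpha_2,\beta_1,\beta_2$ are nonnegative. Keeping only some of them, we get
\begin{align*}
\frac{\Phi'}{r_0r_1}\ge{}&\ \eps\big(L_{\alpha_2}(\theta_v)-L_{\alpha_1}(\theta_v)\big)\\
&+\Big[(\ell g_+)(\theta_u)-(\ell g_+)(\theta_v)+2|L_{\alpha_1}(\theta_v)|\,g_+(\alpha_1)\Big]\\
&+\Big[(\ell g_-)(\theta_v)-(\ell g_-)(\theta_u)+2|L_{\beta_2}(\theta_u)|\,g_-(\beta_2)\Big].
\end{align*}
Both brackets are nonnegative by Lemma~\ref{lem:six}. Moreover, \eqref{eq:cot} and \eqref{eq:signs} give $(\log Q_1(v))'=r_1(L_{\alpha_2}(\theta_v)-L_{\alpha_1}(\theta_v))$. Hence $\Phi'\ge\eps r_0(\log Q_1(v))'$. Since $Q_1(v)\to\infty$, this contradicts Step~2.
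\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:S}]
By Lemmas~\ref{lem:endP} and~\ref{lem:endS} and their counterparts at $a$, \eqref{eq:ends} holds along sequences $c_n\downarrow a$ and $d_n\uparrow b$. Then $\#_{(c_n,d_n)}(\lam)=\fl(\lam)$ by \eqref{eq:fl}, which proves the first claim. The second follows from \eqref{eq:fldiff}.
\end{proof}

\section{Optimality}\label{sec:ex}

The three parts of Theorem~\ref{thm:sharp} require three different constructions.

\begin{proof}[Proof of Theorem~\ref{thm:sharp} (i)]
On $(0,\infty)$ take $\phi_0=-m_0\sig_1$, $\phi_1=m_1\sig_1$, and the boundary condition $f_1(0)=f_2(0)$. Then $\sig_{ess}(H_j)=\R\setminus(-m_j,m_j)$. For $|\lam|<\min(m_0,m_1)$ let $\gamma_j=\frac12\arcsin(\lam/m_j)\in(-\frac\pi4,\frac\pi4)$. The Pr\"ufer equations are $\theta'=\lam+m_0\sin2\theta$ and $\theta'=\lam-m_1\sin2\theta$. The Weyl solutions at $\infty$ correspond to the repelling equilibria, $\theta_{0,+}=-\gamma_0$ and $\theta_{1,+}=\frac\pi2-\gamma_1$. Neither is congruent to the boundary angle $\frac\pi4$, so $\lam$ is an eigenvalue of neither operator. The angle $\theta_{1,-}$ decreases from $\frac\pi4$ to $\gamma_1$. Hence $\psi$ decreases from $\frac\pi4+\gamma_0\in(0,\frac\pi2)$ to $\gamma_0+\gamma_1$. It follows that $\#(\lam)=0$ for $\lam>0$ and $\#(\lam)=-1$ for $\lam<0$.
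\end{proof}

Reflecting this example and interchanging the operators produces the error $-1$. For the second part we imitate a chain of weakly coupled $2\times2$ Jacobi matrices.

\begin{proof}[Proof of Theorem~\ref{thm:sharp} (ii)]
Let $r=\sqrt{r_0^2+r_1^2}$ and $p=(r_1,r_0)^\top/r$, and consider
\[
h=Mpp^\top+\eps,\qquad h_0=h-\diag(M,0),\qquad h_1=h-\diag(0,M).
\]
The eigenvalues of $h_j$ are $\eps\pm Mr_j/r$. Fix $\eps>0$ so small that they lie on opposite sides of $[-r_j,r_j]$. Then $\det h_0<0<\det h$. Let $\alpha>0$ be the common off-diagonal entry, and let $q_{j,1},q_{j,2}$ be the diagonal entries of $h_j$. Note that $|q_{1,n}-q_{0,n}|=M$ and $\det h=q_{1,1}q_{0,2}-\alpha^2$. Put
\[
A(\alpha,z)=\begin{pmatrix}z/\alpha&-1/\alpha\\ \alpha&0\end{pmatrix},\qquad
\mathcal M_j(\lam)=A(\eta,\lam-q_{j,2})\,A(\alpha,\lam-q_{j,1}).
\]
As $\eta\downarrow0$,
\[
\alpha\eta\,\mathcal M_j(\lam)\to\begin{pmatrix}\det(\lam-h_j)&q_{j,2}-\lam\\0&0\end{pmatrix}.
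\]
So for small $\eta$ we have $|\operatorname{tr}\mathcal M_j|>2$ on $[-r_j,r_j]$. The contracting eigenvector of $\mathcal M_0(0)$ tends to $\xi=(-q_{0,2},\det h_0)^\top$, and the expanding eigenvector of $\mathcal M_1(0)$ tends to $\zeta=(1,0)^\top$. One computes
\begin{equation}\label{eq:flip}
W(\xi,\zeta)=-\det h_0>0,\qquad W\big(A(\alpha,-q_{0,1})\xi,A(\alpha,-q_{1,1})\zeta\big)=-\det h<0 .
\end{equation}
Fix $\eta$ so small that these signs persist for the actual eigenvectors.

It remains to approximate $A(\alpha,\lam-q)$, for any $\alpha>0$, by transfer matrices of Dirac equations. The constant potential $X/\delta$ on an interval of length $\delta$ has transfer matrix $\exp(JX-\delta\lam J)$, which tends to $\exp(JX)$ as $\delta\downarrow0$. These exponentials generate $SL(2,\R)$, so every fixed matrix in $SL(2,\R)$ can be approximated using piecewise constant potentials. The scalar potential $q$ on an interval of length $l$ has transfer matrix $R=\exp(-l(\lam-q)J)$. With $T=\diag(l^{-1/2},l^{1/2})$ we have
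\[
\big(A(\alpha,0)T^{-1}\big)\,R\,T\to A(\alpha,0)\begin{pmatrix}1&0\\q-\lam&1\end{pmatrix}=A(\alpha,\lam-q),\qquad l\downarrow0 .
\]
All limits are uniform for bounded $\lam$, and $q$ enters only through the middle factor $R$.

Let one period of $\phi_j$ consist of two such blocks, which approximate the two factors of $\mathcal M_j$ and have the same outer pieces for $j=0$ and $j=1$. Then $|\Delta\phi|\le M$. If the approximation is good enough, Floquet theory gives $[-r_j,r_j]\subset\rho(H_j)$. By \eqref{eq:flip}, the Wronskian $W(u_{0,+}(0),u_{1,-}(0))$ has opposite signs at the two ends of the first block. Translation by a period multiplies it by a nonzero constant, so it changes sign in every period. Hence $\ceil{\psi(0,d)/\pi}$ is not eventually constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp} (iii)]
Let $I=(0,\infty)$, $\lam_0=-1$, $\lam_1=1$, and take the boundary angle $\frac\pi4$. Given smooth functions $A:[0,\infty)\to(0,\pi)$ with $A(0)=\frac{3\pi}4$ and $r>0$, put
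\[
w=\exp\Big(-2\int_0^x\cot A\Big),\qquad y_0=\sqrt{\frac{wr}{\sin A}}\;\ev(A),\qquad y_1=\sqrt{\frac{w}{r\sin A}}\;\ev(0).
\]
Then $W(y_0,y_1)=w$ and $w'=-2\spr{y_0}{y_1}$. The latter identity says that the matrix $\phi_0$ defined by $\phi_0y_k=\lam_ky_k-Jy_k'$, $k=0,1$, is symmetric. By \eqref{eq:pic1}, $\|\tau_0f\|\ge\|f\|$ for compactly supported $f$, and so $N_0\le1$.

Suppose that neither $r/w$ nor $1/(rw)$ is integrable. Then neither $|y_0|^2/w^2$ nor $|y_1|^2/w^2$ is. By Lemma~\ref{lem:cone} we have $Q(u_{0,+}(\lam_k))\le0$, and \eqref{eq:pic2} forces $u_{0,+}(\lam_k)$ to be a multiple of $y_k$. Thus $\pm1$ are not resonant for $H_0$, and $\theta_{0,+}(-1)-\theta_{0,+}(1)=A$.

Take $\phi_1=\frac{2}{\sqrt3}\sig_1$. As in part (i), $[-1,1]\subset\rho(H_1)$ and $\theta_{1,-}(\pm1,x)\to\pm\frac\pi6$. With $\psi$ continuous in $\lam$ we therefore have $N_1=0$ and
\[
\psi(1,x)-\psi(-1,x)=A(x)+\tfrac\pi3+o(1).
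\]
Also $\nu(0)=N_0$, by the limit circle part of the proof of Theorem~\ref{thm:exact}.

First let $r=1$, and let $A$ be periodic with $\cot A$ of positive mean. Then $\phi_0$ is periodic and $y_0,y_1$ are decaying Floquet solutions, so $\pm1\notin\sig_{ess}(H_0)$ and Theorem~\ref{thm:exact} applies. The integer part in the definition of $\nu(\infty)$ has lower limit $0$, but it equals $1$ at all large multiples of the period.

Secondly, let $A\equiv\frac{3\pi}4$ and $r=\exp(3x\sin x)$, so that $w=\exp(2x)$. Then $\nu(\infty)=1$, and \eqref{eq:exact} fails. All other assumptions of Theorem~\ref{thm:exact} are met, so both $-1$ and $1$ belong to $\sig_{ess}(H_0)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{am} K. Ammann, \emph{Oscillation Theorems for Semi-Infinite and Infinite Jacobi Operators}, Dissertation, University of Vienna, 2013.

\bibitem{bstt} J. Behrndt, P. Schmitz, G. Teschl, and C. Trunk, \emph{Relative oscillation theory and essential spectra of Sturm--Liouville operators}, J. Math. Anal. Appl. \textbf{518}, 126673 (2023).

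\bibitem{fe} D. Felbacq, \emph{Zak phase, pole--zero invariants and the Maslov index of Bloch Cauchy lines in one-dimensional periodic media}, arXiv:2611.09419.

\bibitem{gst} F. Gesztesy, B. Simon, and G. Teschl, \emph{Zeros of the Wronskian and renormalized oscillation theory}, Amer. J. Math. \textbf{118}, 571--594 (1996).

\bibitem{gz} F. Gesztesy and M. Zinchenko, \emph{Renormalized oscillation theory for Hamiltonian systems}, Adv. Math. \textbf{311}, 569--597 (2017).

\bibitem{ha} P. Hartman, \emph{A characterization of the spectra of one-dimensional wave equations}, Amer. J. Math. \textbf{71}, 915--920 (1949).

\bibitem{hs} P. Howard and A. Sukhtayev, \emph{Renormalized oscillation theory for singular linear Hamiltonian systems}, J. Funct. Anal. \textbf{283}, 109525 (2022).

\bibitem{jr} R. Jackiw and C. Rebbi, \emph{Solitons with fermion number $1/2$}, Phys. Rev. D \textbf{13}, 3398--3409 (1976).

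\bibitem{kt} H. Kr\"uger and G. Teschl, \emph{Relative oscillation theory, weighted zeros of the Wronskian, and the spectral shift function}, Comm. Math. Phys. \textbf{287}, 613--640 (2009).

\bibitem{kt2} H. Kr\"uger and G. Teschl, \emph{Relative oscillation theory for Sturm--Liouville operators extended}, J. Funct. Anal. \textbf{254}, 1702--1720 (2008).

\bibitem{nps} L. M. Nieto, A. A. Pecheritsin, and B. F. Samsonov, \emph{Intertwining technique for the one-dimensional stationary Dirac equation}, Ann. Physics \textbf{305}, 151--189 (2003).

\bibitem{ph} J. Phillips, \emph{Self-adjoint Fredholm operators and spectral flow}, Canad. Math. Bull. \textbf{39}, 460--467 (1996).

\bibitem{rs} J. Robbin and D. Salamon, \emph{The spectral flow and the Maslov index}, Bull. London Math. Soc. \textbf{27}, 1--33 (1995).

\bibitem{st} R. Stadler and G. Teschl, \emph{Relative oscillation theory for Dirac operators}, J. Math. Anal. Appl. \textbf{371}, 638--648 (2010).

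\bibitem{te} G. Teschl, \emph{Renormalized oscillation theory for Dirac operators}, Proc. Amer. Math. Soc. \textbf{126}, 1685--1695 (1998).

\bibitem{wd1} J. Weidmann, \emph{Oszillationsmethoden f\"ur Systeme gew\"ohnlicher Differentialgleichungen}, Math. Z. \textbf{119}, 349--373 (1971).

\bibitem{wdl} J. Weidmann, \emph{Spectral Theory of Ordinary Differential Operators}, Lecture Notes in Math. \textbf{1258}, Springer, Berlin, 1987.

\end{thebibliography}

\end{document}
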